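\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sy}{\mathbb{S}^n}
\newcommand{\Ob}{\bar{\Omega}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pucci}{\mathcal{P}^-}
\newcommand{\Pucci}{\mathcal{P}^+}
\newcommand{\prob}{\mathcal{M}(\Ob)}
\newcommand{\posfun}{C^2_+(\Ob)}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}

\title{The Donsker--Varadhan formula for fully nonlinear operators without concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

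\begin{document}
\maketitle

\begin{abstract}
Armstrong extended the Donsker--Varadhan minimax formula to the first principal half-eigenvalue of a concave, positively homogeneous, uniformly elliptic operator. We drop the concavity assumption and compute exactly the largest error in the formula over all potentials. It is the distance from the operator, written in terms of $\log u$, to its concave envelope. This gives a necessary and sufficient condition for the formula to hold for all potentials, and the condition is strictly weaker than concavity. We also decide when the formula holds for the second half-eigenvalue of a Bellman operator, and which half of the solvability criterion at resonance survives under the weaker condition.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $L$ be a linear, uniformly elliptic operator in nondivergence form on a smooth bounded domain $\Omega\subseteq\R^n$. Donsker and Varadhan \cite{DV1,DV2} proved that, for every potential $V$, the principal Dirichlet eigenvalue of $L+V$ is
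\begin{equation}\label{eq:DV-linear}
\lambda_1(L+V,\Omega)=\min_{\mu\in\prob}\ \sup_{u\in\posfun}\int_{\Ob}\Big(\frac{Lu}{u}+V\Big)\,d\mu .
\end{equation}
The minimum is over Borel probability measures on $\Ob$, and the supremum is over functions in $C^2(\Ob)$ that are positive on $\Ob$. The density of the minimizer is the product of the principal eigenfunctions of $L+V$ and of its adjoint. It therefore encodes the Fredholm condition for the resonant Dirichlet problem.

\medskip

Both sides of \eqref{eq:DV-linear} make sense for any uniformly elliptic, positively homogeneous operator $F[u]=F(D^2u,Du,u,x)$, such as the Isaacs operator $\sup_\beta\inf_\alpha L^{\alpha\beta}u$. There are now two principal half-eigenvalues $\lambda_1^\pm(F,\Omega)$, with eigenfunctions $\varphi_1^+>0>\varphi_1^-$. They were found by Lions \cite{Lions} for Bellman operators; see \cite{A1,IY,QS} for the general theory. Put
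\[
I_F(\mu):=\sup_{u\in\posfun}\int_{\Ob}\frac{F[u]}{u}\,d\mu,
\qquad
\Lambda(F,\Omega):=\min_{\mu\in\prob}I_F(\mu),
\]
where the value $+\infty$ is allowed. The nonlinear Donsker--Varadhan formula is the identity
\begin{equation}\label{eq:DV}
\lambda_1^+(F,\Omega)=\Lambda(F,\Omega).
\end{equation}
Armstrong \cite[Theorem 1.1]{A2} proved \eqref{eq:DV} when $F$ is concave in $(D^2u,Du,u)$. He showed that the minimizing measures have densities, and used them to study the Dirichlet problem at resonance. Concavity (or convexity, according to the sign convention) is also assumed in the later work \cite{FQS1,FQS2,PS} on resonant and noncoercive equations, and in the related duality theory of \cite{Gomes,IMT}. To our knowledge, the validity of \eqref{eq:DV} has not been settled for Isaacs operators. Nor has it been settled for the second half-eigenvalue $\lambda_1^-$ of a concave operator, which is the half-eigenvalue $\lambda_1^+$ of the convex operator $u\mapsto-F[-u]$.

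\medskip

In this paper we remove the concavity assumption. Define
\[
G(M,p,x):=F(M+p\otimes p,\,p,\,1,\,x),
\qquad\text{so that}\qquad
G[w]:=G(D^2w,Dw,x)=\frac{F[e^w]}{e^w}.
\]
Let $\widehat G(\cdot,\cdot,x)$ be the concave envelope of $G(\cdot,\cdot,x)$, possibly $+\infty$, and set
\[
\cD(F,\Omega):=\sup_{M,\,p,\,x}\big(\widehat G-G\big)(M,p,x)\in[0,\infty].
\]
We call $F$ \emph{geometrically concave} if $\cD(F,\Omega)=0$, that is, if $G$ is concave in $(M,p)$. We write $F+V$ for the operator $F[u]+Vu$. Note that $\cD(F+V,\Omega)=\cD(F,\Omega)$.

\begin{thm}\label{thm:main}
Let $\Omega\subseteq\R^n$ be a smooth bounded domain, and let $F$ satisfy \textup{(F1)--(F3)} below. Then
\begin{equation}\label{eq:bounds}
\lambda_1^+(F,\Omega)\le\Lambda(F,\Omega)\le\lambda_1^+(F,\Omega)+\cD(F,\Omega).
\end{equation}
The error term is optimal for every $F$ and every $\Omega$:
\begin{equation}\label{eq:defect}
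\sup_{V\in C^\infty(\Ob)}\Big(\Lambda(F+V,\Omega)-\lambda_1^+(F+V,\Omega)\Big)=\cD(F,\Omega).
\end{equation}
Moreover, each measure in the set
\[
\cV(F,\Omega):=\{\mu\in\prob: I_F(\mu)=\lambda_1^+(F,\Omega)\}
\]
has the form $d\mu=\varphi_\mu^*\varphi_1^+\,dx$, where $\varphi_\mu^*>0$ a.e.\ and $\|\varphi_\mu^*\|_{L^{n/(n-1)}(\Omega)}$ is bounded independently of $\mu$.
\end{thm}

\begin{cor}\label{cor:iff}
For $\Omega$ and $F$ as in Theorem \ref{thm:main}, the following are equivalent:
\begin{enumerate}
\item the formula \eqref{eq:DV} holds for $F+V$, for every $V\in C^\infty(\Ob)$;
\item the map $V\mapsto\lambda_1^+(F+V,\Omega)$ is concave on $C^\infty(\Ob)$;
\item $F$ is geometrically concave.
\end{enumerate}
\end{cor}

Concave operators are geometrically concave, so Theorem \ref{thm:main} contains \cite[Theorem 1.1]{A2}. The class is strictly larger. For instance, the operator
\begin{equation}\label{eq:model}
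\pucci(D^2u)+\beta\sqrt{|Du|^2+u^2},\qquad\beta>0,
\end{equation}
with ellipticity constants $\gamma<\Gamma$, is neither concave nor convex. For it, $\cD=((\beta-2\gamma)^+)^2/4\gamma$; see Example \ref{ex:model}.

The upper bound in \eqref{eq:bounds} comes from the minimax argument of \cite{DV1,A2}, and is a duality gap estimate in the spirit of Aubin and Ekeland \cite{AE}. The lower bound needs an approximation argument, since $\varphi_1^+$ is no longer known to be $C^2$. The main point is \eqref{eq:defect}. A failure of Jensen's inequality at one point has to be turned into a failure on all of $\Ob$. Compactly supported perturbations at small scales do not suffice, because they detect only quasiconcavity in the Hessian. Instead we use the potential to confine the problem to a small ball. Outside that ball, we move the Hessians of the test functions to places where $F$ almost satisfies the reverse of Jensen's inequality.

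Our second result concerns a single operator, with no potential to vary. If
\begin{equation}\label{eq:semilinear}
F(M,p,z,x)=-\tr(a(x)M)+H(p,z,x),
\end{equation}
we put $h(p,x):=H(p,1,x)-a(x)p\cdot p$ and let $\widehat h$ be its concave envelope in $p$. We denote by $\widehat F$ the homogeneous operator that equals $F$ for $z\le0$ and satisfies $\widehat F[e^w]/e^w=-\tr(aD^2w)+\widehat h(Dw,x)$.

\begin{thm}\label{thm:single}
Let $\Omega$ and $F$ be as in Theorem \ref{thm:main}.
\begin{enumerate}
\item If $F$ has the form \eqref{eq:semilinear}, then $\Lambda(F,\Omega)=\lambda_1^+(\widehat F,\Omega)$.
\item If $I_F(\mu)<\infty$, then $F(\cdot,0,0,x)$ has a linear majorant for every $x$ in the support of $\mu$. If $F$ does not depend on $x$, then $\Lambda(F,\Omega)<\infty$ if and only if $F(\cdot,0,0)$ has a linear majorant.
\item Suppose that $F$ is convex in $M$. Then \eqref{eq:DV} holds if and only if $F$ has the form \eqref{eq:semilinear} and
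\begin{equation}\label{eq:contact}
\widehat h(D\log\varphi_1^+(x),x)=h(D\log\varphi_1^+(x),x)\quad\text{for all }x\in\Omega .
\end{equation}
If in addition $F$ does not depend on $x$, then \eqref{eq:DV} holds if and only if $F$ is geometrically concave.
\end{enumerate}
\end{thm}

Part (iii) answers the question of the second half-eigenvalue of a Bellman operator. One might hope for a pointwise criterion like \eqref{eq:contact} for every $F$. Example \ref{ex:nonlocal} shows that there is none.

Finally, consider the resonant problem
\begin{equation}\label{eq:DP}
F[u]=\lambda_1^+(F,\Omega)u+f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\end{equation}
with $f\in C(\Omega)\cap L^n(\Omega)$, and put
\[
\ell_F(f):=\sup_{\mu\in\cV(F,\Omega)}\int_\Omega f\varphi_\mu^*\,dx .
\]
For concave $F$, \cite[Theorem 1.2]{A2} says that $\ell_F(f)\le0$ is necessary for solvability, and that $\ell_F(f)<0$ is sufficient if $\lambda_1^+<\lambda_1^-$. These two statements turn out to need different hypotheses.

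\begin{thm}\label{thm:resonance}
Let $\Omega$ and $F$ be as in Theorem \ref{thm:main}, with $F$ geometrically concave.
\begin{enumerate}
\item If $\lambda_1^+(F,\Omega)<\lambda_1^-(F,\Omega)$, $f\in C(\Omega)\cap L^n(\Omega)$ and $\ell_F(f)<0$, then \eqref{eq:DP} has a solution.
\item If $F(\cdot,\cdot,1,x)$ is concave for every $x$, then $\ell_F(f)\le0$ whenever $f\in C(\Omega)\cap L^n(\Omega)$ and \eqref{eq:DP} has a positive solution. Otherwise there exist $V\in C^\infty(\Ob)$ and $f\in C(\Ob)$ such that $\ell_{F+V}(f)>0$ and problem \eqref{eq:DP} for $F+V$ has a positive classical solution.
\end{enumerate}
\end{thm}

Section \ref{sec:prelim} collects the hypotheses and tools. The theorems are proved in Section \ref{sec:proofs}, and Section \ref{sec:examples} contains the examples. The approximation of $\varphi_1^+$ by classical supersolutions is carried out in Appendix \ref{app}.

\section{Preliminaries}\label{sec:prelim}

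\subsection{Notation and hypotheses}

The set $\Omega$ is always bounded, smooth and connected, and $\Sy$ is the space of symmetric $n\times n$ matrices with the Euclidean norm. Fix $0<\gamma\le\Gamma$. We write $\Pucci(M)$ and $\pucci(M)$ for the maximum and minimum of $-\tr(AM)$ over $\gamma I\le A\le\Gamma I$. With $p\odot q:=p\otimes q+q\otimes p$, we have
\begin{equation}\label{eq:odot}
|\mathcal P^\pm(p\odot q)|\le2\Gamma|p||q|,\qquad
\pucci(-p\odot p)=-\Pucci(p\odot p)=2\gamma|p|^2 .
\end{equation}
The letters $\theta_i$ always denote finitely many nonnegative numbers with sum one.

We assume that $F:\Sy\times\R^n\times\R\times\Ob\to\R$ satisfies the following conditions for all values of the arguments, with constants $\delta_0,\delta_1,\delta_2>0$ and $\frac12<\nu\le1$.
\begin{itemize}
\item[(F1)] $|F(M,p,z,x)-F(M,p,z,y)|\le\delta_2|x-y|^\nu(|M|+|p|+|z|)$.
\item[(F2)] $F(M+N,p+q,z+t,x)\ge F(M,p,z,x)+\pucci(N)-\delta_1|q|-\delta_0|t|$.
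\item[(F3)] $F(tM,tp,tz,x)=tF(M,p,z,x)$ for $t\ge0$.
\end{itemize}
Together these are equivalent to (F1)--(F3) of \cite{A2}. Differential inequalities for nonsmooth functions are meant in the viscosity sense. By subtracting a constant potential we may normalize $\lambda_1^+(F,\Omega)=0$ when convenient.

We record some consequences of (F2) and (F3). First,
\begin{equation}\label{eq:sum}
F[u+v]\ge F[u]+E[v],\qquad\text{where } E[v]:=\pucci(D^2v)-\delta_1|Dv|-\delta_0|v| .
\end{equation}
Next,
\begin{equation}\label{eq:G1}
G(M+N,p+q,x)\ge G(M,p,x)+\pucci(N)+\pucci(p\odot q)-\Gamma|q|^2-\delta_1|q| .
\end{equation}
It is important that the error terms here do not depend on $M$. At a point where $|Dw|\le L$ and $|D\psi|\le1$, it follows that
\begin{equation}\label{eq:G2}
G[w+\psi]\ge G[w]+\pucci(D^2\psi)-b|D\psi|,\qquad b:=2\Gamma L+\Gamma+\delta_1 .
\end{equation}
Finally, if $\zeta\ge0$ and $Z:=D^2\zeta+Dw\odot D\zeta$, then
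\begin{equation}\label{eq:product}
\pucci(Z)-\delta_1|D\zeta|\le e^{-w}F[\zeta e^w]-\zeta G[w]\le\Pucci(Z)+\delta_1|D\zeta| .
\end{equation}

\subsection{Three lemmas}

The first lemma lets us correct errors that are small in an integral norm.

\begin{lem}\label{lem:corrector}
Let $b\ge0$, and let $g\in C(\Ob)$ be nonnegative. There is a nonnegative $U\in C^2(\Ob)$ such that
\[
\pucci(D^2U)-b|DU|\ge g,\qquad
\|U\|_{L^\infty}\le C_b\|g\|_{L^n},\qquad
\|DU\|_{L^\infty}\le C_b\|g\|_{L^{2n}},
\]
where $C_b$ depends only on $b$, $\gamma$, $\Gamma$ and $\Omega$.
\end{lem}

\begin{proof}
We may assume $g\not\equiv0$. Take a smooth $\tilde g\ge g$ whose $L^n$ and $L^{2n}$ norms are at most twice those of $g$. The Bellman equation $\pucci(D^2U)-b|DU|=\tilde g$ with zero boundary values has a solution in $C^{2,\alpha}(\Ob)$; see \cite{KrylovBook}. Apply the Alexandroff--Bakelman--Pucci (ABP) inequality \cite{CCKS} and the global $W^{2,2n}$ estimate \cite{Winter}.
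\end{proof}

The second is an elementary relative of Alberti's Lusin-type theorem \cite{Alberti}.

\begin{lem}\label{lem:lusin}
Let $O_1,\dots,O_l$ be disjoint bounded open sets, let $N_1,\dots,N_l\in\Sy$, and let $\sigma>0$. There is $\chi\in C_c^\infty(\bigcup_jO_j)$ such that $|D\chi|\le\sigma$ and $\sum_j|\{x\in O_j:D^2\chi(x)\ne N_j\}|\le\sigma$.
\end{lem}

\begin{proof}
Fix $\eta\in C_c^\infty((-\frac12,\frac12)^n)$ equal to $1$ on a concentric cube of volume sufficiently close to $1$. On each closed cube $Q\subseteq O_j$ of a grid of mesh $s$, with center $x_Q$, put
\[
\chi(x):=\tfrac12\,\eta\big((x-x_Q)/s\big)\,N_j(x-x_Q)\cdot(x-x_Q).
\]
Put $\chi=0$ elsewhere, and take $s$ small.
\end{proof}

The third says that a Lipschitz function cannot be uniformly strictly concave.

\begin{lem}\label{lem:jensen}
If $\Phi:\Sy\to\R$ is Lipschitz and $\sum_i\theta_iZ_i=0$, then
\[
\sup_{N\in\Sy}\Big(\sum_i\theta_i\Phi(N+Z_i)-\Phi(N)\Big)\ge0 .
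\]
\end{lem}

\begin{proof}
For $t>0$, let $N$ minimize $\Phi+t|\cdot|^2$. Then $\Phi(N+Z_i)-\Phi(N)\ge-2t\tr(NZ_i)-t|Z_i|^2$. The weighted sum is therefore at least $-t\sum_i\theta_i|Z_i|^2$, and $t$ is arbitrary.
\end{proof}

\subsection{Principal half-eigenvalues}

The following facts do not require concavity. See \cite{A1,IY}, and \cite{Winter} for the regularity up to the boundary.

\begin{thm}\label{thm:eigen}
There are unique numbers $\lambda_1^\pm=\lambda_1^\pm(F,\Omega)$ for which $F[\varphi_1^\pm]=\lambda_1^\pm\varphi_1^\pm$ has a solution with $\pm\varphi_1^\pm>0$ in $\Omega$ and $\varphi_1^\pm=0$ on $\partial\Omega$. These solutions belong to $C^{1,\alpha}(\Ob)$. If $v\in C(\Ob)$ is nonnegative, vanishes on $\partial\Omega$, and satisfies $F[v]\le\lambda_1^+v$, then $v$ is a multiple of $\varphi_1^+$.
\end{thm}

We normalize $\max\varphi_1^+=1$ and abbreviate $\varphi:=\varphi_1^+$. The next proposition, proved in Appendix \ref{app}, replaces the Evans--Krylov estimate for $\varphi$. Krylov \cite{Krylov} gives a different way to approximate solutions of nonconvex equations by more regular functions.

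\begin{prop}\label{prop:approx}
Suppose that $\lambda_1^+(F,\Omega)=0$. There are $\varphi_j\in C^2(\Ob)$, with uniformly bounded gradients, such that $\varphi_j\to\varphi$ uniformly and $F[\varphi_j]\ge-1/j$ on $\Ob$.
\end{prop}

To make these functions positive on $\Ob$ we use a barrier, as in \cite{BNV} and the appendix of \cite{A2}. Apply Lemma \ref{lem:corrector}, with $b=\delta_1$, to a function $g$ that equals $1+2\delta_0$ near $\partial\Omega$ and has so small an $L^n$ norm that $U\le1$. Then $\omega:=1+U\in\posfun$ satisfies $E[\omega]\ge g-2\delta_0$. Since $\varphi>0$ in $\Omega$,
\begin{equation}\label{eq:omega}
E[\omega]\ge1-C\varphi\quad\text{on }\Ob .
\end{equation}

\begin{prop}\label{prop:maximin}
We have
\begin{equation}\label{eq:maximin}
\lambda_1^+(F,\Omega)=\sup_{w\in C^2(\Ob)}\ \min_{\Ob}G[w].
\end{equation}
There is a maximizing sequence whose gradients are locally uniformly bounded in $\Omega$.
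\end{prop}

\begin{proof}
Assume $\lambda_1^+=0$. For any $w\in C^2(\Ob)$, a multiple of $e^w$ touches $\varphi$ from above at a point of $\Omega$, and $G[w]\le0$ there. Conversely, fix $t>0$. For large $j$, the function $u=\varphi_j+t\omega$ belongs to $\posfun$. By \eqref{eq:sum} and \eqref{eq:omega},
\[
\frac{F[u]}{u}\ge\frac{t(1-C\varphi)-1/j}{\varphi_j+t\omega}\ \longrightarrow\ \frac{t(1-C\varphi)}{\varphi+t\omega}\ge-Ct,
\]
uniformly on $\Ob$ as $j\to\infty$. Take $w=\log u$ along a diagonal sequence with $t\to0$.
\end{proof}

By \eqref{eq:maximin}, the map $V\mapsto\lambda_1^+(F+V,\Omega)$ is nondecreasing and $1$-Lipschitz in the uniform norm.

\section{Proof of main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}

The functional $I_F$ is weak-star lower semicontinuous, so the minimum defining $\Lambda$ is attained. The lower bound in \eqref{eq:bounds} is immediate from \eqref{eq:maximin}. It follows that $\cV(F,\Omega)$ is compact, and that it is nonempty exactly when \eqref{eq:DV} holds.

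For the upper bound, let $\mathcal C\subseteq C(\Ob)$ be the convex hull of the functions $G[w]$, $w\in C^2(\Ob)$. The minimax theorem \cite{Sion}, applied to the bilinear pairing between the compact convex set $\prob$ and $\mathcal C$, gives
\[
\Lambda(F,\Omega)=\min_{\mu}\sup_{g\in\mathcal C}\int g\,d\mu=\sup_{g\in\mathcal C}\min_{\Ob}g .
\]
Since $\sum_i\theta_iG[w_i]\le G[\sum_i\theta_iw_i]+\cD(F,\Omega)$, the upper bound follows from \eqref{eq:maximin}.

\medskip

The identity \eqref{eq:defect} rests on the next proposition. Nonconstant weights will be needed for Theorem \ref{thm:resonance}.

\begin{prop}\label{prop:key}
Let $w_0,v_1,\dots,v_k\in C^2(\Ob)$, and let $m_1,\dots,m_k\in C(\Ob)$ be nonnegative, with
\begin{equation}\label{eq:balance}
\sum_im_i=1\quad\text{and}\quad\sum_im_iDv_i=0\quad\text{on }\Ob .
\end{equation}
Let $d\ge0$, and suppose that $\sum_im_iG[w_0+v_i]>G[w_0]+d$ at some point of $\Omega$. Then there exist $V\in C^\infty(\Ob)$ and $w\in C^2(\Ob)$ such that
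\begin{equation}\label{eq:key}
\sum_im_iG[w+v_i]+V>\lambda_1^+(F+V,\Omega)+d\quad\text{everywhere on }\Ob .
\end{equation}
\end{prop}

\begin{proof}
Take the given point as the origin. Choose $r>0$ and $d'>d$ such that $\bar B_{2r}\subseteq\Omega$ and
\begin{equation}\label{eq:local}
\sum_im_iG[w_0+v_i]\ge G[w_0]+d'\quad\text{in }B_r .
\end{equation}
We will select, in this order, a small $\ep\in(0,1)$, a large $K\ge1$, and a small $\sigma\in(0,r)$ with $K\sigma\le\ep$. The constants $C$ and $C_1$ below depend on none of the three. Put $\psi(x):=\ep|x|^2/2$.

\smallskip
\emph{Step 1. The choice of Hessians outside $B_r$.}
Let $w_K:=w_0-K|x|^2/2$. For $N\in\Sy$ and $x\in\Ob$, define
\begin{multline*}
T(N,x):=\sum_im_i\,G\big(N+D^2(w_K+\psi+v_i),D(w_K+\psi+v_i),x\big)\\
-G\big(N+D^2w_K,Dw_K,x\big).
\end{multline*}
We claim that
\begin{equation}\label{eq:T}
\sup_{N\in\Sy}T(N,x)\ge2\gamma\ep K|x|^2-C .
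\end{equation}
Fix $x$, and set
\[
P:=D(w_K+\psi),\quad X:=D^2(w_K+\psi)+P\otimes P,\quad
Y_i:=D^2v_i+P\odot Dv_i+Dv_i\otimes Dv_i .
\]
The matrices $Y_i$ may be of order $K$. However, by \eqref{eq:balance} the terms containing $P$ cancel in $\bar Y:=\sum_im_iY_i$, so $|\bar Y|\le C$. Let $\Phi(N):=F(N+X,P,1,x)$. By (F2), the sum in the definition of $T$ is
\[
\sum_im_iF(N+X+Y_i,P+Dv_i,1,x)\ge\sum_im_i\Phi(N+Y_i-\bar Y)-C .
\]
By Lemma \ref{lem:jensen}, the right side is at least $\Phi(N)-1-C$ for some $N$. Since $Dw_K=Dw_0-Kx$, inequalities \eqref{eq:G1} and \eqref{eq:odot} give
\begin{align*}
\Phi(N)&=G(N+D^2w_K+\ep I,Dw_K+\ep x,x)\\
&\ge G(N+D^2w_K,Dw_K,x)+2\gamma\ep K|x|^2-C\ep .
\end{align*}
This proves \eqref{eq:T}.

Take $K$ so large that the right side of \eqref{eq:T} exceeds $d'$ for $|x|\ge r$. Each point of $\Ob\setminus B_r$ is then the center of a ball in which $T(N,\cdot)>d'$ for a single matrix $N$. By compactness, there are disjoint open sets $O_1,\dots,O_l\subseteq\Omega\setminus\bar B_r$, covering $\Omega\setminus\bar B_r$ up to a null set, and matrices $N_j$ such that $T(N_j,\cdot)>d'$ in $O_j$.

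\smallskip
\emph{Step 2. The inequality outside a small set.}
Let $\chi$ be given by Lemma \ref{lem:lusin} for these $O_j$, $N_j$ and $\sigma$. Let $R$ be a smooth radial function with $DR=0$ in $B_{r-\sigma}$, $DR=Kx$ outside $B_r$, and $|DR|\le K|x|$ everywhere. Define
\[
W:=w_0-R+\chi,\qquad S:=\sum_im_iG[W+\psi+v_i]-G[W].
\]
Then $|DW|\le CK$. We obtain three lower bounds for $S$ from \eqref{eq:G1}.
\begin{itemize}
\item In $B_{r-\sigma}$ we have $S\ge d'-C\ep$, by \eqref{eq:local}.
\item At points of $O_j$ where $D^2\chi=N_j$, the quantity $S$ differs from $T(N_j,\cdot)$ only by the shift $D\chi$ in the gradient arguments. Hence $S\ge d'-CK\sigma\ge d'-C\ep$ there.
\item On all of $\Ob$ we have $S\ge-CK$, whatever the size of $D^2W$.
\end{itemize}
For a suitable $C_1$, the continuous function $g:=(d'-C_1\ep-S)^+$ is therefore at most $CK$ and vanishes outside a set of measure $C\sigma$. Thus $\|g\|_{L^{2n}}\le CK\sigma^{1/(2n)}$.

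\smallskip
\emph{Step 3. Removing the small set.}
Since $|D(W+\psi+v_i)|\le CK$, inequality \eqref{eq:G2} applies to each function $W+\psi+v_i$ with a constant $b$ that depends on $K$ but not on $\sigma$. Let $U$ be given by Lemma \ref{lem:corrector} for this $b$ and $g$. If $\sigma$ is small enough, then $|DU|\le1$. The function $w:=W+\psi+U$ then satisfies
\begin{equation}\label{eq:global}
\sum_im_iG[w+v_i]\ge G[W]+S+g\ge G[W]+d'-C_1\ep\quad\text{on }\Ob .
\end{equation}

\smallskip
\emph{Step 4. The potential.}
Choose $V\in C^\infty(\Ob)$ with $|V+G[W]|\le\ep$. We claim that, if $K$ was chosen large enough,
\begin{equation}\label{eq:small}
\lambda_1^+(F+V,\Omega)\le2\ep .
\end{equation}
Fix a radial $\zeta\in C^2(\bar B_{2r})$, depending only on $r$, such that $\zeta=1$ on $\bar B_r$, $\zeta=0$ on $\partial B_{2r}$, and the radial derivative of $\zeta$ is negative for $r<|x|\le2r$. Outside $B_r$ we have $|DW+Kx|\le C$. So \eqref{eq:product} and \eqref{eq:odot} give
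\[
e^{-W}F[\zeta e^W]-\zeta G[W]\le\Pucci(D^2\zeta)+(C-2\gamma Kr)|D\zeta|\quad\text{in }\bar B_{2r}.
\]
The compact set where $\Pucci(D^2\zeta)\ge\ep\zeta$ does not meet $\bar B_r$, so $|D\zeta|$ has a positive lower bound on it. Hence the right side is at most $\ep\zeta$ throughout $\bar B_{2r}$ when $K$ is large, depending on $\ep$ but not on $\sigma$. Then $(F+V)[\zeta e^W]\le2\ep\,\zeta e^W$ in $B_{2r}$. A positive multiple of $\zeta e^W$ touches the positive eigenfunction of $F+V$ from below at a point of $B_{2r}$, and \eqref{eq:small} follows.

By \eqref{eq:global} and \eqref{eq:small}, the left side of \eqref{eq:key} is at least $\lambda_1^+(F+V,\Omega)+d'-(C_1+3)\ep$. It suffices to have chosen $\ep<(d'-d)/(C_1+3)$.
\end{proof}

We can now prove \eqref{eq:defect}. The inequality ``$\le$'', and the case $\cD=0$, follow from \eqref{eq:bounds} applied to $F+V$. Let $0\le d<\cD(F,\Omega)$. Since $G$ is continuous, there are $x_0\in\Omega$ and a convex combination $(M_0,p_0)=\sum_{i=1}^k\theta_i(M_i,p_i)$ with
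\[
\sum_i\theta_iG(M_i,p_i,x_0)>G(M_0,p_0,x_0)+d .
\]
For $0\le i\le k$, let $w_i$ be a quadratic polynomial with Hessian $M_i$ and with gradient $p_i$ at $x_0$. Proposition \ref{prop:key} applies with $m_i=\theta_i$ and $v_i=w_i-w_0$. Integrating \eqref{eq:key} against a minimizer of $I_{F+V}$ gives $\Lambda(F+V,\Omega)>\lambda_1^+(F+V,\Omega)+d$. This proves \eqref{eq:defect}.

\medskip

It remains to study a measure $\mu\in\cV(F,\Omega)$. Assume $\lambda_1^+=0$, so that $I_F(\mu)=0$. Given a positive $g\in C(\Ob)$, take $U$ from Lemma \ref{lem:corrector} with $b=\delta_1$, and put $Z:=U+\delta_0C_b\|g\|_{L^n}\,\omega$. Then $Z\in\posfun$, and $E[Z]\ge g-C\|g\|_{L^n}\varphi$ by \eqref{eq:omega}. For $t>0$, use $\varphi_j+tZ$ as a test function in $I_F(\mu)$ and let $j\to\infty$. By \eqref{eq:sum} and Proposition \ref{prop:approx},
\[
\int_{\Ob}\frac{g}{\varphi+tZ}\,d\mu\le C\|g\|_{L^n}\int_{\Ob}\frac{\varphi}{\varphi+tZ}\,d\mu\le C\|g\|_{L^n}.
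\]
Letting $t\to0$, we find that $\mu(\partial\Omega)=0$ and $\int_\Omega(g/\varphi)\,d\mu\le C\|g\|_{L^n}$. By duality, $d\mu=\varphi_\mu^*\varphi\,dx$ with $\|\varphi_\mu^*\|_{L^{n/(n-1)}}\le C$, and $C$ does not depend on $\mu$.

To see that $\varphi_\mu^*>0$ a.e., we show that $\mu(A)>0$ for every compact $A\subseteq\Omega$ with $|A|>0$. Choose a smooth connected open set $\Omega'\Subset\Omega$ with $A\subseteq\Omega'$ and $\mu(\Omega')>0$. Apply \eqref{eq:G2} to the maximizing sequence of Proposition \ref{prop:maximin} and integrate. We obtain a constant $b$ such that
\begin{equation}\label{eq:adjoint}
\int\big(\pucci(D^2\psi)-b|D\psi|\big)\,d\mu\le0
\end{equation}
for all $\psi\in C_c^2(\Omega')$ with $|D\psi|\le1$. By homogeneity, the last restriction can be dropped.

Let $g_k$ be smooth functions decreasing to $\mathbf 1_A$, and let $\psi_k\le0$ be the classical solution of
\[
\pucci(D^2\psi_k)-b|D\psi_k|+\psi_k=-g_k\ \text{ in }\Omega',\qquad\psi_k=0\ \text{ on }\partial\Omega' .
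\]
For $t>0$, let $\eta$ be a smooth concave function with $\eta=0$ on $[-t,\infty)$ and $\eta'=1$ on $(-\infty,-2t]$. Inserting $\eta(\psi_k)$ in \eqref{eq:adjoint} gives $\int_{\Omega'}\eta'(\psi_k)(|\psi_k|-g_k)\,d\mu\le0$. Letting $t\to0$, we get $\int_{\Omega'}|\psi_k|\,d\mu\le\int g_k\,d\mu$. By the ABP inequality, $\psi_k$ converges uniformly to the strong solution $\psi_\infty\le0$ with right side $-\mathbf 1_A$. Since $|A|>0$, this solution is not identically zero, so it is negative in $\Omega'$ by the strong maximum principle. Therefore $\mu(A)\ge\int_{\Omega'}|\psi_\infty|\,d\mu>0$. Theorem \ref{thm:main} is proved. \qed

\begin{proof}[Proof of Corollary \ref{cor:iff}]
Statements (i) and (iii) are equivalent by Theorem \ref{thm:main}. Statement (i) expresses $\lambda_1^+(F+V,\Omega)$ as a minimum of affine functions of $V$, so it implies (ii). Suppose that (iii) fails. As above, Proposition \ref{prop:key} gives $V$ and functions $w_i\in C^2(\Ob)$ with $\sum_i\theta_iG[w_i]+V>\lambda_1^+(F+V,\Omega)$ on $\Ob$. Choose smooth $V_i\ge-G[w_i]$ such that $\sum_i\theta_iV_i<V-\lambda_1^+(F+V,\Omega)$ on $\Ob$. By \eqref{eq:maximin}, each $\lambda_1^+(F+V_i,\Omega)$ is nonnegative, while $\lambda_1^+(F+\sum_i\theta_iV_i,\Omega)<0$. So (ii) fails.
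\end{proof}

\subsection{Proof of Theorem \ref{thm:single}}

We first note that any $\mu$ with $I_F(\mu)<\infty$ is absolutely continuous. Indeed, let $g\in C(\Ob)$ be nonnegative with $\|g\|_{L^n}=1$, and take $U$ from Lemma \ref{lem:corrector} with $b=\delta_1$. The function $u=1+U$ satisfies $F[u]/u\ge g/(1+C_b)-\delta_0$. Hence $\int g\,d\mu\le(1+C_b)(I_F(\mu)+\delta_0)$, and $\mu$ has a density in $L^{n/(n-1)}(\Omega)$.

\medskip

\emph{Part} (i). We have $\widehat F=-\tr(aM)+\widehat H$, where
\[
\widehat H(p,z,x)=\sup\Big\{\sum_i\theta_i\big(H(p+z^+q_i,z,x)-z^+a(x)q_i\cdot q_i\big):\sum_i\theta_iq_i=0\Big\}.
\]
Comparison with the choice $q_i=0$ shows that the supremum may be restricted to $\sum_i\theta_i|q_i|^2\le(\delta_1/\gamma)^2$. It follows that $\widehat F$ satisfies (F1)--(F3), with larger constants. It is geometrically concave, so $\Lambda(\widehat F,\Omega)=\lambda_1^+(\widehat F,\Omega)$. Since $F\le\widehat F$, it suffices to show that $I_{\widehat F}(\mu)\le I_F(\mu)$ whenever $I_F(\mu)<\infty$.

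For such a $\mu$, the bound $h(p,x)\ge-C(1+|p|^2)$ gives
\[
-\int\tr(aD^2w)\,d\mu\le C+C\int|Dw|^2\,d\mu\quad\text{for all }w\in C^2(\Ob).
\]
Replace $w$ by $tw$ and optimize over $t\in\R$. The left side is then bounded in absolute value by $C\|Dw\|_{L^2(\mu)}$. So it equals $\int\xi\cdot Dw\,d\mu$ for a fixed $\xi\in L^2(\mu;\R^n)$, and
\[
I_F(\mu)=\sup_{w\in C^2(\Ob)}\int\big(\xi\cdot Dw+h(Dw,x)\big)\,d\mu .
\]
The same formula holds for $I_{\widehat F}(\mu)$, with $\widehat h$ in place of $h$.

We now use the classical relaxation formula for scalar problems \cite{Dacorogna}:
\[
\widehat h(p,x)=\sup_{\chi\in C_c^\infty(Q)}\int_Qh(p+D\chi(y),x)\,dy,\qquad Q=(0,1)^n .
\]
Fix $w$ and $\ep>0$. By continuity and compactness, there are finitely many disjoint open sets $O_j\subseteq\Omega$, covering $\Omega$ up to a null set, and $\chi_j\in C_c^\infty(Q)$ with
\[
\int_Qh(Dw(x)+D\chi_j(y),x)\,dy\ge\widehat h(Dw(x),x)-\ep\quad\text{for }x\in O_j .
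\]
Extend $\chi_j$ periodically. Let $w_s:=w+s\chi_j(x/s)$ on each cube of the grid of mesh $s$ that lies in $O_j$, and $w_s:=w$ elsewhere. As $s\to0$, we have $Dw_s\rightharpoonup Dw$ weak-star in $L^\infty$. Likewise, $h(Dw_s,x)$ converges weak-star in $L^\infty(O_j)$ to the left side of the last inequality. Since $\mu$ is absolutely continuous,
\[
I_F(\mu)\ge\int\big(\xi\cdot Dw+\widehat h(Dw,x)\big)\,d\mu-\ep .
\]
This proves (i).

\medskip

\emph{Part} (ii). Let $I_F(\mu)<\infty$. Take a smooth $\mathbb Z^n$-periodic function $\chi$ and a nonnegative $\zeta\in C^2(\Ob)$, and test with $w=ts^2\zeta(x)\chi(x/s)$, where $t>0$. Letting $s\to0$ and using the absolute continuity of $\mu$, we get
\[
t\int\zeta(x)\int_QF(D^2\chi(y),0,0,x)\,dy\,d\mu(x)\le I_F(\mu)+\delta_0 .
\]
Since $t$ and $\zeta$ are arbitrary, the inner integral is nonpositive at every $x$ in the support of $\mu$. Fix such an $x$, and define
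\[
\Psi(M):=\sup_\chi\int_QF(M+D^2\chi(y),0,0,x)\,dy\ge F(M,0,0,x),
\]
where $\chi$ ranges over smooth periodic functions. Then $\Psi(0)=0$, so $\Psi$ is finite, Lipschitz and positively homogeneous. As a quasiconcave envelope, $\Psi$ is concave along every line with direction $e\otimes e$; see \cite[Proposition 3.4]{FM}. Kirchheim and Kristensen \cite[Theorem 1.1]{KK} proved that a positively $1$-homogeneous function on a finite-dimensional space has a linear minorant if it is convex along all lines with directions in a spanning cone. Applied to $-\Psi$, this gives a linear majorant of $F(\cdot,0,0,x)$.

Conversely, suppose that $F$ does not depend on $x$ and that $F(M,0,0)\le-\tr(AM)$ for all $M$. Taking $M=\pm e\otimes e$ shows that $\gamma I\le A\le\Gamma I$. Then $F\le F_1:=-\tr(AM)+\delta_1|p|+\delta_0|z|$, and $\Lambda(F,\Omega)\le\Lambda(F_1,\Omega)<\infty$ by (i).

\medskip

\emph{Part} (iii). Suppose that \eqref{eq:DV} holds. By Theorem \ref{thm:main}, a minimizing measure has support $\Ob$. By (ii), $F(\cdot,0,0,x)$ has a linear majorant $-\tr(a(x)M)$ for every $x$. The function $M\mapsto F(M,p,z,x)+\tr(a(x)M)$ is then convex and bounded above, hence constant. So $F$ has the form \eqref{eq:semilinear}.

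For $F$ of this form, (i) shows that \eqref{eq:DV} is equivalent to $\lambda_1^+(\widehat F,\Omega)=\lambda_1^+(F,\Omega)$. The eigenfunctions of both operators are classical, by the Schauder estimates. If \eqref{eq:contact} holds, then $\widehat F[\varphi]=F[\varphi]$, and the eigenvalues agree. Conversely, if they agree, the positive eigenfunction $\widehat\varphi$ of $\widehat F$ satisfies $F[\widehat\varphi]\le\widehat F[\widehat\varphi]=\lambda_1^+(F,\Omega)\widehat\varphi$. Theorem \ref{thm:eigen} gives $\widehat\varphi=\varphi$. Hence $\widehat F[\varphi]=F[\varphi]$, which is \eqref{eq:contact}.

Finally, $D\log\varphi$ maps $\Omega$ onto $\R^n$, because $\log\varphi(x)-p\cdot x$ has an interior maximum for every $p$. When $F$ does not depend on $x$, condition \eqref{eq:contact} therefore says that $h$ is concave. Together with Theorem \ref{thm:main}, this proves the last assertion. \qed

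\subsection{Proof of Theorem \ref{thm:resonance}}

\emph{Part} (i). Assume $\lambda_1^+=0<\lambda_1^-$. For a nonnegative $g\in C(\Omega)\cap L^n(\Omega)$, let $U_g\in W^{2,n}_{\rm loc}(\Omega)\cap C(\Ob)$ be the strong solution of $\pucci(D^2U)-\delta_1|DU|=g$ with zero boundary values. By the ABP inequality,
\[
U_g\ge0\qquad\text{and}\qquad E[U_g]\ge g-C_0\|g\|_{L^n}.
\]
Viscosity solutions of equations with continuous ingredients can be tested with $W^{2,n}_{\rm loc}$ functions. So \eqref{eq:sum} may be used to add $U_g$ to a viscosity supersolution, or to subtract it from a subsolution. See \cite{CCKS} for these facts.

By Theorem \ref{thm:main}, $\ell_F$ is Lipschitz on $L^n(\Omega)$. Choose $\ep>0$ with $\ell_F(f+\ep)<0$, and then $V\in C_c^\infty(\Omega)$ such that
\begin{equation}\label{eq:choice}
\max_{\mu\in\cV(F,\Omega)}\int V\,d\mu=\ell_F(V\varphi)<0,\qquad
C_0\|f+\ep-V\varphi\|_{L^n}<\ep .
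\end{equation}
For $t>0$, let $\lambda_t:=\lambda_1^+(F-tV,\Omega)$, with normalized positive eigenfunction $\phi_t$. As $t\to0$, we have $\lambda_t\to0$. Also $\phi_t\to\varphi$ uniformly, by the global H\"older estimate and Theorem \ref{thm:eigen}. Since \eqref{eq:DV} holds for $F-tV$, there is $\mu_t\in\prob$ with
\[
\lambda_t=I_F(\mu_t)-t\int V\,d\mu_t\ge-t\int V\,d\mu_t .
\]
Thus $I_F(\mu_t)\to0$, and every limit point of $\mu_t$ lies in $\cV(F,\Omega)$. By \eqref{eq:choice}, for small $t$ we have $\lambda_t>0$, and $g:=(f+\ep-V\phi_t)^+$ satisfies $C_0\|g\|_{L^n}\le\ep$. The function $\overline u:=\phi_t/t+U_g\ge0$ then satisfies
\[
F[\overline u]\ge V\phi_t+g-\ep\ge f .
\]

For a subsolution, put $g_s:=(s\lambda_1^-\varphi_1^--f+1)^+$. As $s\to\infty$, $g_s\to0$ in $L^n(\Omega)$ by dominated convergence. For large $s$, the function $\underline u:=s\varphi_1^--U_{g_s}\le0$ therefore satisfies $F[\underline u]\le s\lambda_1^-\varphi_1^--g_s+1\le f$.

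Both $\underline u$ and $\overline u$ vanish on $\partial\Omega$. Fix $\kappa>\delta_0$, so that $F+\kappa$ obeys the comparison principle \cite{IL,A1}. Starting from $u_0=\underline u$, Perron's method gives solutions of $F[u_{j+1}]+\kappa u_{j+1}=f+\kappa u_j$ with $u_j\le u_{j+1}\le\overline u$. By the interior H\"older estimates, they converge locally uniformly to a solution of \eqref{eq:DP}.

\medskip

\emph{Part} (ii). If $F(\cdot,\cdot,1,x)$ is concave, then $F$ is concave on $\{z\ge0\}$, by homogeneity and continuity. The operator
\[
F(M,p,z^+,x)-\delta_0z^-=\sup_{t\ge z^+}\big(F(M,p,t,x)-\delta_0(t-z)\big)
\]
is then concave, satisfies (F1)--(F3), and agrees with $F$ for $z\ge0$. The first assertion follows by applying \cite[Theorem 1.2]{A2} to it.

Now suppose that $F(\cdot,\cdot,1,x_0)$ is not concave for some $x_0$, which we may take in $\Omega$. Midpoint concavity then fails. So there are $u_1,u_2\in\posfun$, both equal to $1$ at $x_0$, such that $u_0:=\frac12(u_1+u_2)$ satisfies $F[u_1]+F[u_2]>2F[u_0]$ at $x_0$. Put
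\[
w_0:=\log u_0,\qquad v_i:=\log(u_i/u_0),\qquad m_i:=\tfrac12e^{v_i}.
\]
Then $m_1+m_2=1$, and differentiating this identity gives \eqref{eq:balance}. Let $V$ and $w$ be given by Proposition \ref{prop:key} with $d=0$, and set $F':=F+V-\lambda_1^+(F+V,\Omega)$. Multiplied by $2e^w$, inequality \eqref{eq:key} reads
\[
F'[e^{w+v_1}]+F'[e^{w+v_2}]>0\quad\text{on }\Ob .
\]
Fix $\mu\in\cV(F+V,\Omega)$. One of the two functions $e^{w+v_i}$, call it $y$, satisfies $\int_\Omega F'[y]\varphi_\mu^*\,dx>0$.

It remains to adjust the boundary values. For small $t>0$, put $s:=(1-\dist(x,\partial\Omega)/t)^+$ and $\zeta:=1-s^3\in C^2(\Ob)$. By \eqref{eq:product},
\[
\frac{F'[\zeta y]-\zeta F'[y]}{y}\ge\frac{6\gamma s}{t^2}-\frac{Cs^2}{t}\ge0 .
\]
Hence $f:=F'[\zeta y]\in C(\Ob)$ satisfies $\int_\Omega f\varphi_\mu^*\,dx>0$ when $t$ is small. The function $\zeta y$ is a positive classical solution of \eqref{eq:DP} for $F+V$. \qed

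\section{Examples}\label{sec:examples}

\begin{exam}\label{ex:model}
A concave operator $F_0$ satisfying (F2) and (F3) is, at each $x$, an infimum of linear operators whose leading matrices satisfy $A\ge\gamma I$. For the corresponding function $G_0$, the sum $G_0+\gamma|p|^2$ is thus an infimum of concave functions. Consequently $F_0+H(p,z,x)$ is geometrically concave whenever $H(p,1,x)-\gamma|p|^2$ is concave in $p$.

For the operator \eqref{eq:model}, write
\[
G=\big(\pucci(M+p\otimes p)+\gamma|p|^2\big)+h(p),\qquad h(p):=\beta\sqrt{1+|p|^2}-\gamma|p|^2 .
\]
The first term is concave, and it equals $-\gamma\tr M$ wherever $M+p\otimes p\le0$. Hence $\cD=\sup(\widehat h-h)$. If $\beta\le2\gamma$, then $h$ is concave. If $\beta>2\gamma$, then $h$ increases radially up to the sphere $\sqrt{1+|p|^2}=\beta/2\gamma$, and is radially concave and decreasing beyond it. In that case $\cD=\max h-h(0)$. Altogether,
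\[
\cD(F,\Omega)=\frac{((\beta-2\gamma)^+)^2}{4\gamma}.
\]
When $\gamma=\Gamma=1$ the operator is convex, and Theorem \ref{thm:single}(iii) applies. In any given domain, the Donsker--Varadhan formula therefore holds for the second half-eigenvalue of the Bellman operator $-\Delta u-\beta\sqrt{|Du|^2+u^2}$ if and only if $\beta\le2$.
\end{exam}

\begin{exam}
For $F[u]=-\Delta u+\beta|Du|$ with $\beta>0$, we have $\widehat h(0)-h(0)=\beta^2/4=\cD$. Condition \eqref{eq:contact} fails at a maximum point of the eigenfunction. So \eqref{eq:DV} fails in every domain and for every potential, and the supremum of the error over all potentials is $\beta^2/4$.

If $F=F(M)$ is not concave, then $\cD=\infty$ by homogeneity. If $F=F(M)$ is nonlinear and either convex or odd, then it has no linear majorant, so $\Lambda(F,\Omega)=\infty$ by Theorem \ref{thm:single}(ii). This applies to $\Pucci$ when $\gamma<\Gamma$.
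\end{exam}

Our last example shows that, for a single general operator, the validity of \eqref{eq:DV} is not a pointwise property.

\begin{exam}\label{ex:nonlocal}
Let $\Omega=(-3,3)$. Choose $\varphi\in C^\infty(\Ob)$ that is positive in $\Omega$, equals $1$ on $[-2,2]$, and equals $3-|x|$ near $\pm3$. Choose $\eta\in C_c^\infty(-2,2)$ with $0\le\eta\le\frac12$ and $\eta=\frac12$ on $[-1,1]$. For a nonnegative $\beta\in C_c^\infty(-1,1)$, let
\[
F_\beta[u]:=-u''-\eta|u''|+\frac{\varphi''}{\varphi}\,u+\beta\Big(\sqrt{(u')^2+u^2}-u\Big).
\]
Then $F_\beta[\varphi]=0$, so $\lambda_1^+(F_\beta,\Omega)=0$.

We claim that \eqref{eq:DV} holds if $\|\beta\|_{L^1}\le\frac13$. For $u\in\posfun$, put
\[
p:=\frac{u'}{u},\qquad A:=\int_{-1}^1\Big(p^2+\tfrac12|p'+p^2|\Big)dx .
\]
Then $\int_{-1}^1|p'|\,dx\le2A$, so $|p|\le\sqrt{A/2}+2A$ on $[-1,1]$. Hence $\sqrt{1+p^2}-1\le3A$ there. Integrating by parts,
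\begin{align*}
\int_\Omega\frac{F_\beta[u]}{u}\,\varphi^2\,dx
&=-\int_\Omega(\varphi'-p\varphi)^2\,dx-\int_\Omega\eta|p'+p^2|\,dx+\int_\Omega\beta\big(\sqrt{1+p^2}-1\big)dx\\
&\le-A+3A\|\beta\|_{L^1}\le0 .
\end{align*}
The probability measure proportional to $\varphi^2\,dx$ thus belongs to $\cV(F_\beta,\Omega)$, which proves the claim.

Next fix a nonnegative $\beta_1\in C_c^\infty(-1,1)$ with $\beta_1\not\equiv0$. By Theorem \ref{thm:main} and compactness, $\int\beta_1\,d\mu\ge c>0$ for all $\mu\in\cV(F_0,\Omega)$. Since $F_0\le F_{N\beta_1}$, any $\mu\in\cV(F_{N\beta_1},\Omega)$ lies in $\cV(F_0,\Omega)$. Testing it with $u=e^x$ gives $0\ge(\sqrt2-1)Nc-C$. So \eqref{eq:DV} fails for $\beta=N\beta_1$ when $N$ is large.

Fix such an $N$, and consider $\beta(x)=N\beta_1(x/\ep)$ for $0<\ep\le1$. The formula fails for $\ep=1$ and holds for small $\ep$. Yet the set of pairs
\[
\Big\{\big(F_\beta(\cdot,\cdot,\cdot,x),\ (\varphi''(x),\varphi'(x),\varphi(x))\big):x\in\Omega\Big\}
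\]
does not depend on $\ep$. Hence no condition imposed at each point on the frozen operator and the second-order jet of its eigenfunction can characterize \eqref{eq:DV}.
\end{exam}

\appendix

\section{Proof of Proposition \ref{prop:approx}}\label{app}

We regularize $\varphi$ by inf-convolution and mollification, and remove the resulting error with Lemma \ref{lem:corrector}. The condition $\nu>\frac12$ enters as it does in the comparison argument of Ishii and Lions \cite{IL}.

Fix $L>\|D\varphi\|_{L^\infty}$, and extend $\varphi$ to $\R^n$ by $\varphi:=-L\dist(\cdot,\Omega)$ outside $\Omega$. The extension is $L$-Lipschitz and has bounded second derivatives in an exterior collar of $\partial\Omega$. It has a concave corner along $\partial\Omega$, so its subjet there is empty. For small $\ep>0$, put
\[
v(x):=\min_{y\in\R^n}\Big(\varphi(y)+\frac{|x-y|^2}{2\ep}\Big).
\]
Then $v$ is $L$-Lipschitz, $|v-\varphi|\le C\ep$, and $v-|x|^2/2\ep$ is concave. By Alexandroff's theorem, $v$ has a second-order Taylor expansion at almost every point. We define $F[v]$ pointwise at these points.

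Let $x\in\Omega$ be such a point, with $p=Dv(x)$ and $X=D^2v(x)$. The minimum is attained at $y=x-\ep p$, and for $\xi,\xi'\in\R^n$ we have
\[
\varphi(y+\xi)\ge\varphi(y)+p\cdot\xi+\tfrac12X\xi'\cdot\xi'-\frac{|\xi'-\xi|^2}{2\ep}+o(|\xi'|^2).
\]
Let $J$ be a symmetric orthogonal matrix that commutes with $X$ and satisfies $JX\ge0$. For $0<s\le1$, take $\xi'=(I+sJ)\xi$. Since $(I+sJ)X(I+sJ)\ge X+sJX$, the pair $(p,Y)$ with
\[
Y:=X+sJX-\frac{s^2}{\ep}I
\]
belongs to the second-order subjet of $\varphi$ at $y$. In particular, $y\notin\partial\Omega$.

If $y\in\Omega$, then $F(Y,p,\varphi(y),y)\ge0$. We have $\tr(JX)\ge|X|$, $|x-y|\le L\ep$ and $|v(x)-\varphi(y)|\le C\ep$. So (F2) and (F1) give
\[
F[v](x)\ge\gamma s|X|-n\Gamma s^2/\ep-C_2\ep^\nu(1+|X|).
\]
We choose $s:=C_2\ep^\nu/\gamma$ and obtain $F[v](x)\ge-C\ep^{2\nu-1}$.

If $y\notin\Ob$, then $Y\le D^2\varphi(y)\le CI$. With the same $s$, it follows that $X\le CI$, and so $F[v](x)\ge-C$. This case occurs only when $\dist(x,\partial\Omega)\le L\ep$. Combining the two cases,
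\[
\|(F[v])^-\|_{L^{2n}(\Omega)}\le C\big(\ep^{2\nu-1}+\ep^{1/(2n)}\big).
\]

Let $v^\tau$ be the standard mollification of $v$. As $\tau\to0$, the function $v^\tau$ and its first two derivatives converge to those of $v$ wherever $v$ has a second-order expansion. Since $D^2v^\tau\le I/\ep$ and $|Dv^\tau|\le L$, the functions $(F[v^\tau])^-$ are bounded independently of $\tau$. By dominated convergence, they tend to $(F[v])^-$ in $L^{2n}(\Omega)$.

Taking first $\ep$ and then $\tau$ small, we can therefore make both $\|v^\tau-\varphi\|_{L^\infty}$ and the $L^{2n}$ norm of $g:=(F[v^\tau])^-\in C(\Ob)$ as small as we wish. Let $U$ be given by Lemma \ref{lem:corrector} for this $g$ and $b=\delta_1$. Then $\|U\|_{C^1(\Ob)}$ is small, and \eqref{eq:sum} gives
\[
F[v^\tau+U]\ge F[v^\tau]+g-\delta_0U\ge-\delta_0U\quad\text{on }\Ob .
\]
The functions $v^\tau+U$ provide the required sequence. \qed

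\end{document}
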